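\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Curvature of diagonal complete intersections]{Diagonal complete intersections: orthogonal bundles and holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth intersection of two quadrics carries a K\"ahler metric whose holomorphic sectional curvature is semipositive, and positive except in the tangent directions of finitely many elliptic curves. We then determine all diagonal complete intersections with an invariant K\"ahler metric of semipositive, or of positive, holomorphic sectional curvature. The construction extends to varieties of linear subspaces. On the Fano manifold of $(k-1)$-planes in a $2k$-dimensional intersection of two quadrics it yields a metric of positive holomorphic sectional curvature.
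\end{abstract}

\maketitle

\section{Introduction}

N.~Hitchin proved in \cite{Hit75} that a compact K\"ahler surface with positive holomorphic sectional curvature $H$ is rational, and he constructed such metrics on the Hirzebruch surfaces. In any dimension the condition $H>0$ forces the manifold to be projective and rationally connected \cite{HW20,Yan18}, as S.-T.~Yau had conjectured. The existence problem, which also appears in Yau's list \cite{Yau82}, is far less understood. For a long time the examples came essentially from homogeneous spaces and projective bundles \cite{AHZ18}. A large class was added recently by S.~Zhang:

\begin{theorem}[\protect{\cite[Theorem 1.2]{Zha26}}]
A manifold obtained from a projective toric manifold by finitely many blow-ups of points has a K\"ahler metric with $H>0$.
\end{theorem}

These constructions do not reach a complete intersection of dimension at least three, unless it is a linear space or a quadric. Moreover, the classification of manifolds with $H\geq 0$ requires keeping track of symmetries. Their universal cover is an isometric product of a flat space and a rationally connected manifold \cite{Mat22,ZZ23}, and the fundamental group acts on the second factor by isometries. This leads to:

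\begin{question}\label{q.main}
Let $X$ be a smooth complete intersection and $G$ a finite group acting on $X$. Does $X$ carry a $G$-invariant K\"ahler metric with $H>0$, or at least with $H\geq 0$?
\end{question}

We answer Question \ref{q.main}, in all dimensions, for diagonal complete intersections and their diagonal symmetries. Every smooth intersection of two quadrics is diagonal, and the main point is the construction of a metric on these varieties.

\subsection{General background}

A moduli space of stable vector bundles on a curve has a natural K\"ahler metric, given by the $L^2$-product of harmonic forms. Its curvature is known, and its holomorphic sectional curvature is semipositive \cite{ZT90,ST92}. By P.~Newstead's theorem \cite{New68} this applies to the intersection of two quadrics in $\PP^5$. By \cite{DR76} it also applies to the variety of $(g-2)$-planes on an intersection of two quadrics in $\PP^{2g+1}$.

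S.~Ramanan \cite{Ram81} attached an orthogonal bundle on a hyperelliptic curve to every linear subspace of an odd dimensional intersection of two quadrics. We use a version of these bundles that lives on a larger cover of $\PP^1$ and exists in both parities. The underlying vector bundles need not be stable, but the $L^2$-metric is still defined everywhere. Its flat directions correspond to Higgs fields that commute with their adjoint, and we determine these from the monodromy.

\subsection{Semipositive case}

A complete intersection $X\subset\PP^{N-1}$ is \emph{diagonal of type $(c,d)$}, where $c\geq1$ and $d\geq2$, if it is given by equations
\[
\sum_{j=1}^N a_{ij}x_j^d=0,\qquad 1\leq i\leq c.
\]
The group $G=\mu_d^N$ acts on $X$ by multiplying the coordinates by roots of unity.

\begin{theorem}\label{thm.main}
Let $X$ be a smooth diagonal complete intersection of type $(c,d)$ and dimension $n\geq2$.
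\begin{enumerate}
\item $X$ has a $G$-invariant K\"ahler metric with $H>0$ if and only if $(c,d)=(1,2)$.
\item $X$ has a $G$-invariant K\"ahler metric with $H\geq0$ if and only if $(c,d)=(1,2)$ or $(2,2)$.
\item For $(c,d)=(2,2)$ the metric can be chosen so that $H(v)>0$ unless $v$ is tangent to one of the $\binom{n+3}{4}$ elliptic curves cut out by the coordinate subspaces $\PP^3$. Every $G$-invariant K\"ahler metric with $H\geq 0$ has $H=0$ in these directions.
\end{enumerate}
\end{theorem}

The existence statement holds for linear subspaces of any dimension. Write a smooth intersection of two quadrics as the zero locus of
\begin{equation}\label{eq.quadrics}
q_1\coloneqq\sum_{j=1}^N x_j^2\quad\text{and}\quad q_2\coloneqq\sum_{j=1}^N\lambda_jx_j^2
\end{equation}
on $U=\CC^N$, the $\lambda_j$ being distinct. Let $F_k$ be the variety of $k$-dimensional vector subspaces of $U$ that are isotropic for both forms, so $F_1=X$. For $I\subset\{1,\dots,N\}$ let $U_I\subset U$ be the coordinate subspace. If $|I|=2l+2\geq4$, the $l$-dimensional subspaces of $U_I$ isotropic for both forms make up an abelian variety $J_I$ of dimension $l$ \cite{Rei72,DR76}. A \emph{coordinate torus} in $F_k$ is a subvariety
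\[
\{V_0\oplus V_1\oplus\dots\oplus V_s\mid V_i\in J_{I_i}\text{ for }1\leq i\leq s\},
\]
where $\{1,\dots,N\}=I_0\sqcup\dots\sqcup I_s$ with $s\geq1$, and $V_0\subset U_{I_0}$ is fixed.

\begin{theorem}\label{thm.linear}
Let $k\geq1$ and $N\geq2k+3$. Then $F_k$ has a $G$-invariant K\"ahler metric with $H\geq0$ such that $H(v)=0$ if and only if $v$ is tangent to a coordinate torus.
\end{theorem}

\subsection{Positive case}

Suppose now that $N$ is odd, so that $X$ has even dimension. Each of the $N$ singular quadrics $Q_j$ of the pencil has two families of maximal isotropic subspaces. We choose one family for each $j$ and set
\[
Y_k\coloneqq\{(V,\Lambda_1,\dots,\Lambda_N)\mid V\in F_k,\ V\subset\Lambda_j,\ \Lambda_j\text{ in the chosen family of }Q_j\}.
\]
The morphism $Y_k\to F_k$ is smooth and its fibres are products of spinor varieties. It is an isomorphism for $N=2k+3$.

\begin{theorem}\label{thm.positive}
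Let $N\geq 2k+3$ be odd. Then $Y_k$ has a K\"ahler metric with $H>0$. In particular, so does the variety of $(k-1)$-planes on any smooth $2k$-dimensional intersection of two quadrics.
\end{theorem}

The last variety is the Fano model of the blow-up of $\PP^{2k}$ in $2k+3$ general points \cite{Cas15,AC17}. For $k=1$ it is a quartic del Pezzo surface, a case contained in \cite{Zha26}.

\begin{remark}
The non-existence statements of Theorem \ref{thm.main} concern invariant metrics only. We do not decide whether an intersection of two quadrics of dimension at least three has a non-invariant K\"ahler metric with $H>0$.
\end{remark}

\section{Orthogonal bundles and the $L^2$-metric}

All varieties are complex. We write $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ for $v\neq0$, with the sign that makes the Fubini--Study metric positive.

In this section $C$ is a compact connected Riemann surface with an action of a finite group $\Gamma$, not necessarily faithful. An \emph{orthogonal bundle} is a $\Gamma$-equivariant holomorphic vector bundle $E$ on $C$ with an invariant non-degenerate form $q\colon S^2E\to\cO_C$. We denote by $\ad E\cong\wedge^2E$ the bundle of skew-symmetric endomorphisms.

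\subsection{Stability}

\begin{definition}
An orthogonal bundle is \emph{stable} if every non-zero $\Gamma$-invariant isotropic subbundle has negative degree. A Hermitian metric $h$ is \emph{adapted} if it is $\Gamma$-invariant and $h(u,v)=q(u,\bar v)$ for a smooth real structure on $E$.
\end{definition}

For an adapted metric, $q\colon E\to E^*$ is a holomorphic isometry. Hence the Chern connection preserves $q$, and $\ad E$ is closed under taking adjoints.

By the theorem of Narasimhan and Seshadri \cite{NS65}, a polystable vector bundle of degree zero has a flat Hermitian metric. Holomorphic sections of flat Hermitian bundles on $C$ are parallel. In particular the flat connection does not depend on the flat metric.

\begin{notation}\label{not.monodromy}
Let $E$ be an orthogonal bundle that is polystable as a vector bundle. Its flat connection is preserved by $\Gamma$, and $q$ is parallel. Let $\tilde C$ be the universal cover of $C$, and let $W$ be the space of parallel sections of $E$ over $\tilde C$. Let $\Pi$ be the group of pairs consisting of an element of $\Gamma$ and a lift of its action to $\tilde C$. Then $\Pi$ acts on $(W,q)$. The image in $\mathrm O(W,q)$ of an element fixing a point of $\tilde C$ is called a \emph{local monodromy}.
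\end{notation}

\begin{lemma}\label{lem.flat}
Let $E$ be a stable orthogonal bundle. Then $H^0(C,\ad E)^\Gamma=0$, and $E$ has a unique flat adapted metric. In a holomorphic family of stable orthogonal bundles these metrics vary smoothly.
\end{lemma}

\begin{proof}
\emph{Step 1. The vector bundle $E$ is polystable.} If $E$ were not semistable, its maximal destabilising subbundle $M$ would be invariant and semistable of positive slope. The map $M\to M^*$ given by $q$ would vanish, contradicting stability.

Semistable bundles of degree zero form an abelian category. Let $M\subset E$ now be the socle. Then $M\cap M^\perp$ is an invariant isotropic subbundle of degree zero, so it vanishes. Thus $M^\perp$ has no stable subbundle of degree zero, and $M^\perp=0$.

\emph{Step 2. Endomorphisms.} Let $0\neq a\in H^0(C,\ad E)^\Gamma$. Its eigenvalues are constant. If one of them is non-zero, consider its generalised eigenbundle. Otherwise consider the image of the last non-zero power of $a$. In both cases we get a non-zero invariant isotropic subbundle of degree zero, a contradiction.

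\emph{Step 3. The metric.} The subgroup $\pi_1(C)\subset\Pi$ has finite index and acts unitarily on $W$. So the image of $\Pi$ lies in a maximal compact subgroup of $\mathrm O(W,q)$. It therefore preserves a positive real form, which defines a flat adapted metric. Two such metrics differ by $e^u$, where $u$ is an invariant parallel section of $\ad E$. Step 2 gives $u=0$.

Locally on the base, a family is a smooth family of invariant operators $\bar\partial_b$ on a fixed $(E,q,h)$, where $h$ is flat for $b=0$. We look for an invariant self-adjoint section $u$ of $\ad E$ such that the Chern connection of $(e^u\bar\partial_be^{-u},h)$ is flat. The linearisation in $u$ at $(b,u)=(0,0)$ is a non-zero multiple of $\nabla^*\nabla$. By Step 2 this operator is invertible between H\"older spaces of invariant self-adjoint sections. The implicit function theorem and elliptic regularity give a smooth family of flat adapted metrics, and we conclude by uniqueness.
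\end{proof}

\subsection{Curvature}

Let $\cE$ be a family of stable orthogonal bundles on $B\times C$, where $B$ is a complex manifold. We assume that the Kodaira--Spencer map
\[
\kappa\colon T_{B,b}\longrightarrow H^1(C,\ad\cE_b)^\Gamma
\]
is \emph{bijective} for every $b\in B$. Let $\mu_v$ be the harmonic $(0,1)$-form representing $\kappa(v)$ for the metric of Lemma \ref{lem.flat}. The \emph{$L^2$-metric} on $B$ is given by $|v|^2=\|\mu_v\|^2$. The adjoint
\[
\theta_v\coloneqq\mu_v^*\in H^0(C,\ad\cE_b\otimes K_C)^\Gamma
\]
is a Higgs field. We call a Higgs field \emph{normal} if its coefficient in a local coordinate is everywhere a normal endomorphism.

The next computation is the one known for stable vector bundles \cite{ZT90,ST92}. We include it because our bundles may be strictly polystable.

\begin{proposition}\label{prop.curvature}
The $L^2$-metric is K\"ahler and $H\geq0$. Moreover $H(v)=0$ if and only if $\theta_v$ is normal.
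\end{proposition}

\begin{proof}
Let $\nabla$ be the Chern connection of $\cE$ on $B\times C$. Take local coordinates $s_i$ on $B$ and $z$ on $C$, and put $\Theta_{\alpha\bar\beta}=[\nabla_\alpha,\nabla_{\bar\beta}]$. Then $\Theta_{\alpha\bar\beta}^*=\Theta_{\beta\bar\alpha}$ and $\Theta_{z\bar z}=0$. Up to a sign that plays no role, $\mu_i=\Theta_{i\bar z}\,d\bar z$ represents $\kappa(\partial_i)$. The Bianchi identity gives
\begin{equation}\label{eq.bianchi}
\nabla_z\Theta_{i\bar z}=0,\qquad \nabla_l\mu_i=\nabla_i\mu_l,\qquad \nabla_{\bar l}\,\mu_i=\bar\partial\,\Theta_{i\bar l},
\end{equation}
where $\bar\partial$ is taken along $C$. The first equation says that $\mu_i$ is harmonic, so the metric is $g_{i\bar j}=\langle\mu_i,\mu_j\rangle$. Harmonic forms are orthogonal to exact ones, so the third equation gives
\begin{equation}\label{eq.firstderivative}
\partial_lg_{i\bar j}=\langle\nabla_l\mu_i,\mu_j\rangle .
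\end{equation}
This is symmetric in $i$ and $l$, hence $g$ is K\"ahler.

Choose normal coordinates at $b$ with $v=\partial_1$. Write $\mu=\mu_1=a\,d\bar z$ and $f=\Theta_{1\bar1}$. The form $\nabla_1\mu$ is invariant and has values in $\ad\cE_b$. It is harmonic because $\nabla_z$ and $\nabla_1$ commute. By \eqref{eq.firstderivative} it is orthogonal at $b$ to all the $\mu_j$. Since $\kappa$ is surjective, $\nabla_1\mu=0$ at $b$. Next, \eqref{eq.bianchi} yields
\[
\nabla_{\bar1}\nabla_1a=\nabla_1\nabla_{\bar z}f-[f,a]=\nabla_{\bar z}\nabla_1f-2[f,a].
\]
Differentiating \eqref{eq.firstderivative} we find
\[
R(v,\bar v,v,\bar v)=-\partial_{\bar1}\partial_1g_{1\bar1}=2\langle[f,\mu],\mu\rangle=2\int_C\tr\big(f[a,a^*]\big)\,\sqrt{-1}\,dz\wedge d\bar z.
\]
Finally $\nabla_z\nabla_{\bar z}f=\nabla_z\nabla_{\bar1}a=[a^*,a]$. As $f$ is self-adjoint, integration by parts gives
\[
R(v,\bar v,v,\bar v)=2\|\bar\partial f\|^2\geq0.
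\]
If this vanishes, then $[a^*,a]=\nabla_z\nabla_{\bar z}f=0$. The converse follows from the integral formula.
\end{proof}

\subsection{Normal Higgs fields}

\begin{lemma}\label{lem.normal}
Assume that $C/\Gamma\cong\PP^1$. Let $E$ be a stable orthogonal bundle and let $\theta\in H^0(C,\ad E\otimes K_C)^\Gamma$ be normal.
\begin{enumerate}
\item There is an $h$-orthogonal decomposition $W=\bigoplus_\alpha W_\alpha$ into non-zero subspaces, indexed by distinct holomorphic $1$-forms on $\tilde C$, such that $\theta$ acts on $W_\alpha$ by $\alpha$. We have $q(W_\alpha,W_\beta)=0$ unless $\beta=-\alpha$.
\item The image of $\Pi$ is generated by local monodromies and permutes the $W_\alpha$. If $\alpha\neq0$, some local monodromy does not preserve $W_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a disc in $\tilde C$ write $\theta=A(z)\,dz$, with $A$ a holomorphic map to $\operatorname{End}W$. The commutator $[A(z),A(z')^*]$ is holomorphic in $(z,\bar z')$ and vanishes for $z=z'$, so it vanishes identically. A normal matrix is a polynomial in its adjoint, hence the $A(z)$ commute with each other. Thus they are diagonal in a common unitary basis. By analytic continuation $\theta$ is diagonal in this basis on all of $\tilde C$. The statement on $q$ holds because $\theta$ is skew-symmetric.

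Let $\Pi'\subset\Pi$ be the normal subgroup generated by the stabilisers of points. Then $\Pi/\Pi'$ acts freely on the connected surface $\tilde C/\Pi'$ with quotient $\PP^1$, so $\Pi'=\Pi$. Since $\theta$ is invariant, $\Pi$ permutes the $W_\alpha$ according to its action on $1$-forms. If it preserves $W_\alpha$, then $\alpha\in H^0(C,K_C)^\Gamma=H^0(\PP^1,K_{\PP^1})=0$.
\end{proof}

\section{Linear subspaces of two quadrics}

\begin{setup}\label{setup}
Let $q_1,q_2$ be as in \eqref{eq.quadrics}, and let $e_1,\dots,e_N$ be the standard basis of $U$. Let $k\geq1$ and $m\coloneqq N-2k\geq3$. The scheme $F_k$ is smooth of dimension $k(m-1)$ \cite[Theorem 2.6]{Rei72}.

Consider the curve
\[
C\coloneqq\{[y]\in\PP^{N-1}\mid \text{there are }t_1,t_2\text{ with }y_j^2=t_1+\lambda_jt_2\text{ for all }j\}.
\]
It is a smooth complete intersection, hence connected. The map $\pi\colon C\to\PP^1$, $[y]\mapsto[t_1:t_2]$, is the quotient by $\Gamma=\{\pm1\}^N$. The divisors $D_j=\{y_j=0\}$ are reduced and disjoint, and each is a single orbit. We set $D=\sum D_j$. Let $\sigma_j\in\Gamma$ change the $j$-th sign. The stabiliser of a point is $\{\pm1,\pm\sigma_j\}$ on $D_j$, and $\{\pm1\}$ outside $D$.

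The group $\Gamma$ acts on $U$ by changing signs, hence on $\cO_C(-1)\subset U\otimes\cO_C$. We equip $U\otimes\cO_C$ with the constant form $q_1$.
\end{setup}

Denote by $\pi_*^\Gamma$ the invariant direct image. It is exact and computes invariant cohomology. The coordinate ring of $C$ is free over $\CC[t_1,t_2]$ on the square-free monomials in the $y_j$, and these have distinct characters. Therefore
\begin{equation}\label{eq.directimages}
\pi_*^\Gamma(U\otimes\cO_C(1))=\bigoplus_j\cO_{\PP^1}\,y_je_j,\qquad
\pi_*^\Gamma(\wedge^2U\otimes\cO_C)=\bigoplus_{i<j}\cO_{\PP^1}(-1)\,y_iy_j\,e_i\wedge e_j.
\end{equation}

\subsection{The orthogonal bundle of a linear subspace}

Write $y$ for the diagonal matrix with entries $y_j$, viewed as a map $U\otimes\cO_C(-1)\to U\otimes\cO_C$. For $V\in F_k$ let $S$ be the image of $V\otimes\cO_C(-1)$. It is an invariant subbundle, because $V$ contains no $e_j$. It is isotropic, because $q_1(yx)=t_1q_1(x)+t_2q_2(x)$. Hence
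\[
E_V\coloneqq S^\perp/S
\]
is an orthogonal bundle of rank $m$. This is Ramanan's construction \cite{Ram81}, carried out on $C$. At a point of $D_j$ the fibre of $S$ lies in $e_j^\perp$, so $\sigma_j$ acts on the fibre of $E_V$ as the reflection in $e_j$.

The bundles $E_V$ form a family on $F_k\times C$. The group $G=\{\pm1\}^N$ acts on this family through $F_k$ and $U$, trivially on $C$. This action commutes with $\Gamma$.

\begin{lemma}\label{lem.stable}
An invariant isotropic subbundle $M\subset E_V$ of rank $r$ has degree at most $-r\deg\cO_C(1)$. In particular $E_V$ is stable.
\end{lemma}

\begin{proof}
The preimage $\tilde M\subset S^\perp\subset U\otimes\cO_C$ is invariant and isotropic of rank $k+r$. Its fibre at a point of $D_j$ is preserved by $\sigma_j$ and does not contain $e_j$, so it lies in $e_j^\perp$. Thus the $j$-th component of $\tilde M\to U\otimes\cO_C$ is divisible by $y_j$, and $\tilde M$ injects into $U\otimes\cO_C(-1)$. We get $\deg\tilde M\leq-(k+r)\deg\cO_C(1)$, while $\deg S=-k\deg\cO_C(1)$.
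\end{proof}

\subsection{The Kodaira--Spencer map}

For $k=1$, the cotangent space was identified with a space of invariant Higgs fields by V.~Benedetti, A.~H\"oring and J.~Liu \cite{BHL25}. We need a dual statement for all $k$, with the identification given by $\kappa$.

\begin{proposition}\label{prop.KS}
The map $\kappa\colon T_{F_k,V}\to H^1(C,\ad E_V)^\Gamma$ is bijective for every $V\in F_k$.
\end{proposition}

\begin{proof}
\emph{Step 1. Surjectivity.} Let $\fp\subset\wedge^2U\otimes\cO_C$ be the bundle of skew-symmetric endomorphisms preserving $S$. The quotient is
\[
T=\ker\big(\mathcal{H}om(S,(U\otimes\cO_C)/S)\longrightarrow \operatorname{Sym}^2S^*\big).
\]
By \eqref{eq.directimages}, the invariant maps $S\to(U\otimes\cO_C)/S$ are the maps $yx\mapsto y\,v(x)$ with $v\in\Hom(V,U/V)$. Such a map is a section of $T$ exactly when $q_i(vx,x')+q_i(x,vx')=0$ for $i=1,2$ and all $x,x'\in V$. Thus $H^0(C,T)^\Gamma=T_{F_k,V}$.

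If $\xi_a$ are local lifts of $v$ to $\wedge^2U\otimes\cO_C$, the isometries $1+\varepsilon\xi_a$ trivialise the first order deformation of $S$, and hence that of $E_V$. So, up to sign, $\kappa$ is the composition
\[
H^0(C,T)^\Gamma\longrightarrow H^1(C,\fp)^\Gamma\longrightarrow H^1(C,\ad E_V)^\Gamma.
\]
The first arrow is onto since $H^1(C,\wedge^2U\otimes\cO_C)^\Gamma=0$ by \eqref{eq.directimages}. The second is onto since $\fp\to\ad E_V$ is onto and $C$ is a curve.

\emph{Step 2. Dimensions.} The bundle $\cA\coloneqq\pi_*^\Gamma\ad E_V$ has rank $m(m-1)/2$. The cokernel of $\pi^*\cA\to\ad E_V$ is supported on $D$. At a point of $D_j$ it is the $(-1)$-eigenspace of $\sigma_j$, which has dimension $m-1$. Each $D_j$ has $\frac12\deg\pi$ points, so $\deg\cA=-N(m-1)/2$ and $\chi(\cA)=-k(m-1)$. Lemmas \ref{lem.flat} and \ref{lem.stable} give $H^0(\cA)=0$. Hence $h^1(\cA)=\dim F_k$.
\end{proof}

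\subsection{Isometries}

\begin{lemma}\label{lem.isometries}
Every $\Gamma$-equivariant automorphism $\tau$ of $(E_V,q)$ is induced by an element $\epsilon\in G$ with $\epsilon V=V$.
\end{lemma}

\begin{proof}
Along $D_j$ the map $\tau$ commutes with the reflection in $e_j$. Thus $\tau e_j=\epsilon_je_j$ for a sign $\epsilon_j$, which is constant because $D_j$ is an orbit. Put $\epsilon=(\epsilon_j)$.

The sheaf $\pi_*^\Gamma(U\otimes\cO_C(-1)(D))$ is free on the $e_j/y_j$, and $\pi_*^\Gamma(S(-1)(D))=V\otimes\cO_{\PP^1}(-1)$ has no cohomology. Hence the invariant sections of $E_V(-1)(D)$ are exactly the sections $y^{-1}u$, where $u\in U$ and $q_1(u,V)=0$. The polar part of $y^{-1}u$ along $D_j$ is $u_je_j/y_j$. Comparing polar parts gives $\tau(y^{-1}u)=y^{-1}\epsilon u$. So $\epsilon$ preserves the $q_1$-orthogonal of $V$, and therefore $V$. These sections generate $E_V(-1)$ outside $D$, so $\epsilon$ induces $\tau$.
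\end{proof}

\section{The semipositive case}

\subsection{Proof of Theorem \ref{thm.linear}}

By Lemma \ref{lem.stable} and Propositions \ref{prop.KS} and \ref{prop.curvature}, the $L^2$-metric on $F_k$ is K\"ahler with $H\geq0$. It is $G$-invariant because flat adapted metrics are unique. It remains to find the vectors $0\neq v\in T_{F_k,V}$ for which $\theta_v$ is normal.

\emph{Step 1. The bundle splits.} Assume that $\theta_v$ is normal and apply Lemma \ref{lem.normal}. Up to sign, each local monodromy is the identity or a reflection. Suppose that a reflection $\gamma$ sends $W_\alpha$ to $W_\beta$ with $\beta\neq\alpha$. Then $w\mapsto w-\gamma w$ embeds $W_\alpha$ in the $(-1)$-eigenspace of $\gamma$, which is a non-isotropic line. Hence $\dim W_\alpha=1$ and $\beta=-\alpha$. It follows that $W_\alpha\oplus W_{-\alpha}$ is a $\Pi$-invariant plane for every $\alpha\neq0$. We obtain an equivariant decomposition
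\[
E_V=E_0\oplus E_1\oplus\dots\oplus E_s,
\]
orthogonal for $q$ and $h$, where $E_1,\dots,E_s$ have rank two and $\theta_v$ vanishes on $E_0$. In particular
\begin{equation}\label{eq.blocks}
\kappa(v)\in\bigoplus_{i\geq1}H^1(C,\ad E_i)^\Gamma.
\end{equation}

\emph{Step 2. The subspace splits.} Let $I_i$ be the set of $j$ such that $e_j$ lies in $E_i$ along $D_j$. These sets partition $\{1,\dots,N\}$. For $i\geq1$ apply Lemma \ref{lem.isometries} to the involution that is $-1$ on $E_i$ and $1$ on the other summands. It is induced by the element $\epsilon^{(i)}\in G$ changing the signs in $I_i$, and this element preserves $V$. Thus $V=\bigoplus_{i\geq0}V_i$ with $V_i\subset U_{I_i}$, and $E_i$ is the bundle constructed from $V_i\subset U_{I_i}$. Its rank is $|I_i|-2\dim V_i$, so $|I_i|=2\dim V_i+2$ for $i\geq1$.

By \eqref{eq.blocks}, the class $\kappa(v)$ is fixed by all the $\epsilon^{(i)}$, and hence so is $v$. Therefore $v=\sum_{i\geq0}v_i$, where $v_i\in T_{F_k,V}$ moves only $V_i$ inside $U_{I_i}$. Since $\kappa(v_i)\in H^1(C,\ad E_i)^\Gamma$, we get $\kappa(v_0)=0$ and $v_0=0$. For $i\geq1$ the field $\theta_v$ is non-zero on $E_i$, so $V_i\neq0$. Thus $v$ is tangent to a coordinate torus.

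\emph{Step 3. The converse.} Let $v$ be tangent to a coordinate torus. Then $E_V=\bigoplus E_i$ with $E_i$ of rank two for $i\geq1$, and \eqref{eq.blocks} holds. The decomposition is $h$-orthogonal, because the $\epsilon^{(i)}$ preserve the unique flat adapted metric. So $\mu_v$ has values in $\bigoplus_{i\geq1}\ad E_i$. This is a bundle of abelian Lie algebras closed under adjoints, hence $\theta_v$ is normal. \qed

\subsection{Fixed elliptic curves}

The fixed locus of a group of holomorphic isometries is a totally geodesic complex submanifold. Its holomorphic sectional curvature is therefore the restriction of $H$. If $H\geq0$, the Gauss--Bonnet formula shows that a compact curve which is a component of a fixed locus has genus at most one, and is flat in genus one. This does not yet separate the Fermat cubic from an intersection of two quadrics. The difference lies in the order of the symmetry.

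\begin{lemma}\label{lem.orderthree}
Let $Z$ be a K\"ahler surface with $H\geq0$. Let $A\subset Z$ be an elliptic curve fixed pointwise by a holomorphic isometry of finite order $d\geq3$. Then the normal bundle of $A$ has degree zero.
\end{lemma}

\begin{proof}
Near a point of $A$, choose coordinates in which the isometry is $(z,w)\mapsto(z,\zeta w)$, with $\zeta$ of order $d$. As $A$ is flat, we can choose $z$ and an invariant K\"ahler potential $\Phi$ so that $\Phi(z,0)=|z|^2$. Since $d\geq3$, invariance excludes the monomials $w,\bar w,w^2,\bar w^2$ from the Taylor expansion along $A$. Thus
\[
\Phi=|z|^2+e^{-\psi(z)}|w|^2+O(|w|^3).
\]
Here $e^{-\psi}$ is the metric on the normal bundle, and its curvature $\rho=\psi_{z\bar z}$ is a global function on $A$. After multiplying $w$ by a holomorphic unit in $z$, we may assume that $\psi=\psi_z=\psi_{zz}=0$ at $z=0$.

At the point $(0,w)$ both $\Phi_{zz\bar z}$ and $\Phi_{zz\bar w}$ are $O(|w|^2)$. The term of the curvature tensor that is quadratic in third derivatives is then $O(|w|^4)$, and
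\[
R(\partial_z,\partial_{\bar z},\partial_z,\partial_{\bar z})=-\Phi_{zz\bar z\bar z}+O(|w|^4)=\big(\rho_{z\bar z}-2\rho^2\big)(0)\,|w|^2+O(|w|^3).
\]
Hence $\rho_{z\bar z}\geq2\rho^2$ at every point of $A$. Integrating over $A$ gives $\rho=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

The symmetric metric on a quadric is $G$-invariant and has $H>0$. For type $(2,2)$ we can bring the equations to the form \eqref{eq.quadrics} by changing the basis of the pencil and rescaling the coordinates. Theorem \ref{thm.linear} with $k=1$ then gives the metric in (3), since the coordinate tori are the curves $J_I$ with $|I|=4$.

Conversely, let $X$ have a $G$-invariant K\"ahler metric with $H\geq0$. All $c\times c$ minors of $(a_{ij})$ are non-zero. Indeed, if one of them vanished, $X$ would have a point supported on the corresponding coordinates, and this point would be singular. So the positive dimensional coordinate sections of $X$ are smooth diagonal complete intersections of the same type. They are components of fixed loci of subgroups of $G$, hence totally geodesic.

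Let $A\subset\PP^{c+1}$ be such a section of dimension one. It has genus at most one, and $K_A=\cO_A(cd-c-2)$. This leaves the types $(1,2)$, $(2,2)$ and $(1,3)$. For type $(2,2)$ the curve $A$ is elliptic, so $H$ vanishes in its tangent directions. For type $(1,3)$, let $Z\supset A$ be a coordinate section of dimension two. It is a cubic surface with $H\geq0$. The elliptic curve $A\subset Z$ is fixed by an isometry of order three, and $A^2=3$. This contradicts Lemma \ref{lem.orderthree}. \qed

\section{The positive case}

We keep Setup \ref{setup} and assume that $N$ is odd. The flat directions of Theorem \ref{thm.linear} come from local monodromies with the pair of eigenvalues $\pm1$. We remove this pair by a small change of parabolic weights \cite{MS80}, written in equivariant form as in \cite{Bis97}.

\subsection{Modified bundles}

Fix an integer $\ell>N$. Define $C'\subset\PP^{N-1}$ like $C$, by the conditions $w_j^{2\ell}=t_1+\lambda_jt_2$. Let $\pi'\colon C'\to\PP^1$ be the quotient by $\Gamma'=\mu_{2\ell}^N$. The Galois cover $\nu\colon C'\to C$ given by $y_j=w_j^\ell$ is equivariant for $\Gamma'\to\Gamma$, $\gamma\mapsto\gamma^\ell$. Let $D'=\{w_1\cdots w_N=0\}$.

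Take $(V,\Lambda_1,\dots,\Lambda_N)\in Y_k$ and put $E=E_V$. For $p\in D_j$, the space $L_p\coloneqq y(p)\Lambda_j/y(p)V$ is a maximal isotropic subspace of $e_j^\perp\subset E_p$. This identifies the possible choices of $\Lambda_j$ with a component of the orthogonal Grassmannian of $e_j^\perp\subset E_p$.

Choose an isotropic complement $L'_p$ of $L_p$ in $e_j^\perp$, and a $\sigma_j$-equivariant orthogonal trivialisation of $E$ near $p$ that is the identity on $E_p$. Near a point above $p$ we use the coordinate $w=w_j/w_i$, for some $i\neq j$, and we replace $\nu^*E$ by
\[
E'=w^{-1}L_p\otimes\cO\ \oplus\ e_j\otimes\cO\ \oplus\ wL'_p\otimes\cO.
\]
This lattice does not depend on $L'_p$. It does not depend on the trivialisation either, since two trivialisations agree modulo $w^\ell$ and $\ell\geq2$. We obtain a family of $\Gamma'$-equivariant orthogonal bundles $E'$ on $Y_k\times C'$.

\begin{proposition}\label{prop.modified}
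The bundles $E'$ are stable, and the Kodaira--Spencer map of this family is bijective at every point of $Y_k$.
\end{proposition}

\begin{proof}
\emph{Step 1. Stability.} Let $M'\subset E'$ be an invariant isotropic subbundle of rank $r>0$. By Galois descent it agrees generically with $\nu^*M$, for an invariant isotropic subbundle $M\subset E$. Since $E'\subset\nu^*E(D')$, we have $M'\subset\nu^*M(D')$. Lemma \ref{lem.stable} gives
\[
\deg M'\leq r(N-\ell)\deg\cO_{C'}(1)<0.
\]

\emph{Step 2. The adjoint bundle.} We compare $\cA=\pi_*^\Gamma\ad E$ and $\cA'=(\pi')_*^{\Gamma'}\ad E'$. They agree away from the branch points. Give $L_p,e_j,L'_p$ the weights $-1,0,1$, and let $\ad E_p=\bigoplus_{i=-2}^2\fg_i$ be the induced grading. Then $\sigma_j$ acts on $\fg_i$ by $(-1)^i$, and $\ad E'=\bigoplus w^i\fg_i\otimes\cO$.

An invariant meromorphic section is a series of terms in $w^{\ell a}\fg_i$ with $a\equiv i\pmod2$. Such a term belongs to $\cA$ if and only if $a\geq0$, and to $\cA'$ if and only if $\ell a\geq i$. The two conditions differ only for $(i,a)=(2,0)$. So $\cA'\subset\cA$ is the subsheaf of sections preserving the $L_p$. The quotient at the $j$-th branch point is $\fg_2$, the tangent space at $L_p$ to the orthogonal Grassmannian. As $H^0(\cA)=0$, we get an exact sequence
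\[
0\longrightarrow T_{Y_k/F_k}\longrightarrow H^1(\cA')\longrightarrow H^1(\cA)\longrightarrow0,
\]
the relative tangent space being taken at the given point.

\emph{Step 3. The Kodaira--Spencer map.} Trivialise a first order deformation of $E$ equivariantly over small open subsets of $\PP^1$, in such a way that the $L_p$ stay constant. The transition cocycle has values in $\cA'$. It represents the Kodaira--Spencer class of $E'$, and its image in $H^1(\cA)$ is that of $E$. For a vector in $T_{Y_k/F_k}$, the cocycle represents its image under the first arrow above, up to sign. The claim now follows from Proposition \ref{prop.KS} and the five lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm.positive}}

By Propositions \ref{prop.modified} and \ref{prop.curvature}, it suffices to show that a normal invariant Higgs field $\theta$ on $E'$ is zero.

Let $\zeta=\exp(\pi\sqrt{-1}/\ell)$. Scalars in $\Gamma'$ act on $E'$ by $\pm1$, and they form the stabiliser of any point outside $D'$. The stabiliser of a point with $w_j=0$ is generated by the scalars and by $w_j\mapsto\zeta w_j$. This last element acts on the fibre of $E'$ with eigenvalues $\zeta,\zeta^{-1}$ and $-1$.

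A linear map that permutes $r\geq2$ non-zero direct summands cyclically has a whole coset of $\mu_r$ among its eigenvalues. Since $\ell>3$, the set $\{\zeta,\zeta^{-1},-1\}$ contains no such coset. Hence every local monodromy preserves each space $W_\alpha$ of Lemma \ref{lem.normal}. By that lemma all the forms $\alpha$ vanish, so $\theta=0$.

If $N=2k+3$, the space $e_j^\perp\subset E_p$ is a plane, and each component of its orthogonal Grassmannian is a point. Thus $Y_k=F_k$, which gives the last statement. \qed

\end{document}
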